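# Constant Approximation Algorithms for the Joint Replenishment Problem with Warehouse Capacities, and for Multi-Item Lot Sizing with Inventory Bounds

Claude

*Autonomous unpublished manuscript*

## Abstract

The *joint replenishment problem* (JRP) asks when to order several item types with time-varying demands, so as to minimize joint ordering costs, item ordering costs and holding costs. When storage is unlimited, constant approximations have been known for twenty years. We study the version in which all items share a warehouse whose capacity must be respected in every period. Even without joint costs, this is the strongly NP-hard *multi-item lot-sizing problem with inventory bounds*.

We give a deterministic polynomial-time $22$-approximation algorithm that never exceeds the capacity. To our knowledge, it is the first constant guarantee for either problem. Without joint costs we obtain a factor of $21$, and the item ordering costs may then vary with time. The method extends to several storage resources and to lost sales. We strengthen the standard LP, whose integrality gap is unbounded, with covering inequalities that involve both joint orders and item orders. We then place a first set of orders from the LP, and remove the remaining overflow with a primal-dual algorithm.

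## 1 Introduction

An instance of the JRP has periods $[T]=\{1,\dots,T\}$, item types $[N]$, and a set $D$ of demands, each with an item type and a deadline. Placing any order in period $s$ costs $K^0_s$, and including item $i$ in that order costs a further $K^i_s$. Every demand must be served by an order of its item no later than its deadline. It pays a holding cost that grows as that order moves earlier.

The classical model lets any amount of stock wait for its deadline, but a real warehouse is finite. We therefore give each demand a volume, and require that the volume in stock at the end of period $\tau$ be at most $U_\tau$. We consider two settings:

- In $\mathsf{sJRP}$, the joint costs are arbitrary and each item has a fixed ordering cost $K^i_s=K^i$.
- In $\mathsf{sLS}$ (multi-item lot sizing with inventory bounds), there are no joint costs and the costs $K^i_s$ are arbitrary.

One of these two restrictions is needed, since otherwise the problem contains set cover (Lemma 2).

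We show that both problems have constant-factor approximations with no violation of the capacities. For $\mathsf{sJRP}$ this is the best possible order of magnitude unless $P=NP$, because the JRP is APX-hard even with unlimited storage [18]. All of our algorithms are deterministic and run in polynomial time.

| Setting | $\mathsf{sLS}$ | $\mathsf{sJRP}$ | Each item uses at most $\Delta$ storage resources | Lost sales allowed |
|---|---|---|---|---|
| Earlier constant guarantee | none known | none known | none known | none known |
| This paper | $21$ | $22$ | $7+15\Delta$ | $35$ |

As is usual in approximation algorithms for the JRP, we assume that ordering a unit earlier never makes it cheaper, and we do not allow backlogging. We do not claim that the constants are tight.

For the JRP with unlimited storage, Levi, Roundy and Shmoys [12] gave a $2$-approximation. The ratio was lowered to $1.8$ by Levi et al. [13] and to $1.791$ by Bienkowski et al. [5]. Lot sizing of a single item with bounded inventory was solved by Love [15]. With several items, Dixon and Poh [8], Minner [17], and Melo and Ribeiro [16] developed heuristics and integer programming formulations. Akbalik, Penz and Rapine [1] proved strong NP-hardness even with stationary ordering costs and no holding costs. They also showed that the problem is polynomial for a fixed number of items when costs are non-speculative.

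Guarantees are known for two neighboring models. The first is economic warehouse lot scheduling, which has constant demand rates and an infinite horizon. Anily [2] and Gallego, Queyranne and Simchi-Levi [9] obtained a factor of $2$, and Segev [19] went below $2$. The factor-$2$ algorithms halve every reorder interval, which relies on constant demand. The second model limits the size of an order, and has neither item ordering costs nor a storage limit. Levi, Lodi and Sviridenko [11] gave a $2$-approximation for uniform order capacities, and Li [14] gave a $10$-approximation for arbitrary ones.

Our algorithm treats the warehouse as a covering constraint. We first place *base orders* by the shift rounding familiar from the JRP [13, 18]. These control the holding costs, but the warehouse may still overflow. An extra order placed between two base orders removes a known volume from stock during a known interval, so extra orders can be used to cover the overflow. To find a fractional cover we use a variant of the knapsack cover inequalities of Carr et al. [6]. As in [3, 6, 11, 14], we check only those inequalities that the rounding needs.

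Two difficulties remain. First, an extra order needs a joint order, and no inequality in the item variables alone accounts for this (Lemma 1). Our inequalities therefore let one joint order stand in for the whole overflow. Second, the savings from extra orders of the same item do not add up, because only the first one after a given period matters. We call the resulting problem *staircase cover*. We round it by adapting the local-ratio algorithm of Bar-Noy et al. [4] for covering with intervals, in the primal-dual form of Cheung et al. [7].

## 2 Problem Formulation

**Demands and storage.** A demand $d$ has an item $i(d)$, a deadline $t(d)$ and a volume $v_d$. Serving it from period $s\le t(d)$ costs $H_d(s)$, where $H_d$ is nonincreasing. It then occupies volume $v_d$ at the end of periods $s,\dots,t(d)-1$. Linear holding costs and non-speculative unit purchase costs are special cases. All data are nonnegative integers written in binary.

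**Notation.** Intervals such as $(a,b)$ and $[a,b)$ are sets of integers, and $z(I)=\sum_{s\in I}z_s$. We write $V_i(a,b)$ and $V_i[a,b)$ for the total volume of the demands of item $i$ whose deadlines lie in the indicated interval. An empty interval has volume $0$.

**Solutions.** A solution specifies a set $S_i\subseteq[T]$ of order periods for each item $i$. We serve each demand from the last order of its item at or before its deadline. This minimizes both its holding cost and its use of storage, so splitting a demand never helps. If every demand is served, the stock at the end of period $\tau$ is

$$\sum_i V_i(\tau,f_i),\qquad\text{where } f_i=\min\{s\in S_i\cup\{T+1\}: s>\tau\}. \tag{1}$$

Adding orders never increases the stock or the holding cost. Ordering every item in every period is feasible.

### ILP Formulation

Let $y_s$ indicate an order in period $s$, let $y^i_s$ indicate that it includes item $i$, and let $x^d_s$ indicate that it serves $d$.

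$$
\begin{aligned}
\text{minimize}\quad & \sum_s K^0_s y_s+\sum_{i,s}K^i_s y^i_s+\sum_d\sum_{s\le t(d)}H_d(s)\,x^d_s\\
\text{subject to}\quad & \sum_{s\le t(d)}x^d_s=1 && \text{for all } d,\\
& x^d_s\le y^{i(d)}_s && \text{for all } d \text{ and } s\le t(d),\\
& y^i_s\le y_s && \text{for all } i,s,\\
& \sum_{d:\,t(d)>\tau}\ \sum_{s\le\tau}v_d\,x^d_s\le U_\tau && \text{for all }\tau,\\
& x^d_s,\ y^i_s,\ y_s\in\{0,1\}.
\end{aligned}
$$

The LP relaxation allows all variables to range over $[0,1]$. At a given LP point, we denote the three terms of the objective by $C_{\rm joint}$, $C_{\rm item}$ and $C_{\rm hold}$.

### Intuition

The relaxation can relieve a full warehouse by buying a small fraction of many items under a small fraction of one joint order.

**Lemma 1.** *The relaxation has unbounded integrality gap for $\mathsf{sJRP}$, even after adding all valid inequalities that do not involve the variables $y_s$.*

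*Proof.* Let $T=2$, and give each of $N$ items one demand of volume $1$ due in period $2$. Let $U_1=N-1$ and $K^0_2=1$, with all other costs zero. Some item must be ordered in period $2$, so the optimum is $1$.

Consider the $N$ solutions that order all items in period $1$ and exactly one item in period $2$. Average their $x^d_s$ and $y^i_s$ variables. The average satisfies every valid inequality in these variables, and it has $y^i_2=1/N$ for all $i$. Setting $y_1=1$ and $y_2=1/N$ gives an LP point of cost $1/N$. ∎

The next observation is folklore, and explains why we separate $\mathsf{sJRP}$ from $\mathsf{sLS}$.

**Lemma 2.** *If joint costs are present and item costs vary with time, the problem contains set cover, even with unlimited storage.*

*Proof.* Create a period with $K^0_s=1$ for each set. Create an item for each element, with one demand due at $T$ and no holding cost. Let $K^i_s=0$ if set $s$ contains element $i$, and make $K^i_s$ prohibitively large otherwise. Solutions that avoid the prohibitive costs correspond to set covers of the same cost. ∎

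### Storage Cover Inequalities

Choose a period $\tau$ and values $g,n_1,\dots,n_N\in(\tau,T+1]$ such that

$$R=\sum_i V_i(\tau,n_i)-U_\tau>0.$$

Here $R$ is the overflow at $\tau$ if each item $i$ is next ordered in period $n_i$. The corresponding *storage cover inequality* is

$$R\sum_{\tau<s<g}y_s\;+\;\sum_i\ \sum_{g\le s<n_i}\min\{R,\,V_i[s,n_i)\}\;y^i_s\;\ge\;R. \tag{2}$$

In the instance of Lemma 1, taking $\tau=1$ and $g=n_i=3$ gives $y_2\ge1$.

**Lemma 3.** *Every feasible solution satisfies (2).*

*Proof.* Let $f_i$ be as in (1). If some $f_i<g$, then the first term of (2) is at least $R$. Suppose instead that $f_i\ge g$ for all $i$. We have

$$V_i(\tau,n_i)\le V_i(\tau,f_i)+V_i[f_i,n_i),$$

and feasibility gives $\sum_iV_i(\tau,f_i)\le U_\tau$. Hence $\sum_i V_i[f_i,n_i)\ge R$. This remains true when each summand is truncated at $R$. Every nonzero summand has $g\le f_i<n_i$ and $y^i_{f_i}=1$, so it appears in the second term of (2). ∎

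There are exponentially many inequalities (2). The following standard argument [6] shows that we do not need to separate them exactly.

**Lemma 4.** *Suppose a polynomial-time procedure takes any rational point of the LP relaxation and returns either a violated inequality (2) or a feasible solution costing at most $\eta$ times the point. Then there is a polynomial-time $\eta$-approximation algorithm.*

*Proof.* For an integer $\Lambda$, let $P_\Lambda$ be the polytope of LP points that satisfy all inequalities (2) and cost at most $\Lambda$. Each of its inequalities has polynomial encoding length. Given a separation oracle for such a polytope, the ellipsoid method finds a point in it, or declares it empty, in oracle-polynomial time [10, Chapter 6].

We answer a query by checking the explicit constraints and the cost bound, and then calling the procedure. We also call the procedure on any point that the method outputs. We stop as soon as it returns a solution, which costs at most $\eta\Lambda$. Until then, all our answers are correct separating inequalities. If $\Lambda\ge\mathsf{OPT}$, then $P_\Lambda$ is nonempty by Lemma 3, so the run returns a solution.

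Now perform a binary search between $-1$, where the run fails, and the cost of ordering everything in every period, where it succeeds. The search ends with a success at some $\Lambda$ and a failure at $\Lambda-1$. Therefore $\Lambda\le\mathsf{OPT}$. ∎

From now on we fix a point $(x,y)$ of the LP relaxation and describe the procedure that Lemma 4 requires.

## 3 $\mathsf{sLS}$: No Joint Ordering Costs

**Theorem 5.** *There is a polynomial-time $21$-approximation algorithm for $\mathsf{sLS}$.*

The algorithm reduces the overflow to the following problem.

**Staircase cover.** We are given a set of *candidates*, partitioned into groups. Group $L$ has a start $b_L$. Each candidate $c\in L$ has an end $e_c$, an integer size $u_c\ge1$ and a cost $K_c\ge0$. It is *active* at $\tau$ if $b_L\le\tau<e_c$. For a set $F$ of candidates, define

$$\operatorname{cov}_\tau(F)=\sum_L\max\{u_c: c\in F\cap L,\ c\text{ is active at }\tau\},$$

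where an empty maximum is $0$. We are also given a set $P$ of periods with integer requirements $R_\tau>0$. A *cover* is a set $F$ with $\operatorname{cov}_\tau(F)\ge R_\tau$ for every $\tau\in P$.

We describe the algorithm for general vectors $z^i\in\mathbb{Q}^T_{\ge0}$ and a parameter $\beta$, so that we can reuse it later. In this section, $z^i=y^i$ and $\beta=1/7$.

**(a) Base orders.** For each item $i$, choose a set $B_i$ of periods such that every interval $I$ disjoint from $B_i$ has $z^i(I)<\beta$. We use Lemma 7 below, with costs $K^i_s$.

**(b) Overflow.** Let $n_i(\tau)$ be the first element of $B_i\cup\{T+1\}$ after $\tau$. Set

$$R_\tau=\sum_iV_i(\tau,n_i(\tau))-U_\tau,\qquad P=\{\tau:R_\tau>0\}.$$

For each $\tau\in P$, check (2) with $n_i=n_i(\tau)$ and $g=\tau+1$. If it is violated, return it.

**(c) Extra orders.** For each item $i$, each pair $b<b'$ of consecutive elements of $B_i\cup\{0,T+1\}$ defines a group with start $b$. Its candidates are the pairs $c=(i,s)$ with $b<s<b'$, $z^i_s>0$ and $V_i[s,b')>0$. Set

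$$e_c=s,\qquad u_c=V_i[s,b'),\qquad K_c=K^i_s,\qquad z_c=z^i_s.$$

Find a cover $F$ of the overflow by the following theorem.

**Theorem 6.** *Let $\kappa>2\beta$. Suppose that $z\ge0$ satisfies $\sum_{c\in L}z_c\le\beta$ for every group $L$, and*

$$\sum_{c\text{ active at }\tau}\min\{R_\tau,u_c\}\,z_c\ \ge\ \kappa R_\tau\qquad\text{for every }\tau\in P. \tag{3}$$

*Then we can find, in polynomial time, a cover of cost at most $\frac{10}{\kappa-2\beta}\sum_cK_cz_c$.*

**(d) Output.** Order item $i$ in every period of $B_i$, and in every period $s$ with $(i,s)\in F$.

Section 3.1 analyzes the base orders. Section 3.2 proves Theorem 5 assuming Theorem 6, which is proved in Section 3.3.

### 3.1 $\mathsf{sLS}$: Placing Base Orders with Shift Rounding

**Lemma 7.** *Given $z\in\mathbb{Q}^T_{\ge0}$, costs $K_s\ge0$ and a rational $\beta>0$, we can find in polynomial time a set $B\subseteq\{s:z_s>0\}$ such that:*

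1. *$\sum_{s\in B}K_s\le\frac1\beta\sum_sK_sz_s$;*
2. *every interval $I$ disjoint from $B$ has $z(I)<\beta$.*

*Proof.* Let $Z_s=z_1+\dots+z_s$ and $Z_0=0$. For a real $\xi$, let $B_\xi$ consist of the periods $s$ for which the real interval $(Z_{s-1},Z_s]$ meets $\xi+\beta\mathbb Z$. Every half-open real interval of length at least $\beta$ meets $\xi+\beta\mathbb Z$, so each $B_\xi$ has the second property.

If $\xi$ is uniform in $(0,\beta]$, then $\Pr[s\in B_\xi]\le z_s/\beta$. So some $B_\xi$ has the first property. Every possible set $B_\xi$ is obtained by some $\xi\in\{Z_0,\dots,Z_T\}$, and we take the cheapest. ∎

For $\theta\in(0,1)$, let $s_\theta(d)$ be the largest $s$ with $\sum_{s'\ge s}x^d_{s'}\ge\theta$. The *window* of $d$ is $W_d=[s_\theta(d),t(d)]$.

**Lemma 8.** *We have $y^{i(d)}(W_d)\ge\theta$. If every demand has an order of its item in its window, the total holding cost is at most $C_{\rm hold}/(1-\theta)$.*

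*Proof.* The first claim follows from $x^d_s\le y^{i(d)}_s$. By the maximality of $s_\theta(d)$, we have $\sum_{s\le s_\theta(d)}x^d_s>1-\theta$. Since $H_d$ is nonincreasing,

$$\sum_sH_d(s)x^d_s\ge(1-\theta)H_d(s_\theta(d)).$$

A demand with an order in its window pays at most $H_d(s_\theta(d))$. ∎

### 3.2 $\mathsf{sLS}$: Removing the Overflow with Extra Orders

**Lemma 9.** *Suppose that $z^{i(d)}(W_d)\ge\beta$ for every demand $d$, and that the instance of step (c) satisfies (3) with $\kappa>2\beta$. Then step (d) returns a feasible solution that orders item $i$ only in periods with $z^i_s>0$. Its holding cost is at most $C_{\rm hold}/(1-\theta)$, and its item ordering cost is at most*

$$\Big(\frac1\beta+\frac{10}{\kappa-2\beta}\Big)\sum_{i,s}K^i_sz^i_s.$$

*Proof.* By step (a), every window contains a base order of the appropriate item. So the base orders serve all demands, and Lemma 8 bounds the holding cost.

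The candidates of a group lie strictly between consecutive elements of $B_i\cup\{0,T+1\}$, so their total $z$-value is less than $\beta$. Theorem 6 therefore applies. Together with Lemma 7, it gives the bound on the item ordering cost and the restriction to periods with $z^i_s>0$.

It remains to check the capacities. Fix $\tau$ and $i$. Exactly one group $L$ of item $i$ has $b\le\tau<b'$. For this group $b'=n_i(\tau)$, and no other group of item $i$ has a candidate active at $\tau$.

If $F\cap L$ has no active candidate, the stock of item $i$ at $\tau$ is the same as under the base orders. Otherwise, let $(i,s)$ be its earliest active candidate, which is also a largest one. The next order of item $i$ moves from $b'$ to $s$. By (1), the stock of item $i$ falls by $V_i[s,b')$, the size of this candidate.

Summing over items, the final stock is $U_\tau+R_\tau-\operatorname{cov}_\tau(F)$. This is at most $U_\tau$, whether or not $\tau\in P$. ∎

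*Proof of Theorem 5.* Take $z^i=y^i$ and $\theta=\beta=1/7$. Lemma 8 gives $z^{i(d)}(W_d)\ge\beta$. For $g=\tau+1$, the first sum in (2) is empty, and the nonzero terms of the second sum are exactly the terms of (3). So if step (b) finds no violation, (3) holds with $\kappa=1$. By Lemma 9, the cost is at most

$$(7+14)\,C_{\rm item}+\tfrac76\,C_{\rm hold}.$$

Lemma 4 completes the proof. ∎

### 3.3 Solving Staircase Cover with a Primal-Dual Algorithm

Let $w_c$ be $u_c$ rounded down to a power of two, so that $w_c\le u_c<2w_c$. Let $m_L(\tau,F)$ be the largest $w_c$ among the candidates of $F\cap L$ active at $\tau$, or $0$ if there are none. The *deficit* of $F$ at $\tau\in P$ is

$$\delta(\tau,F)=R_\tau-\sum_Lm_L(\tau,F).$$

Call $F$ *good* if $\delta(\tau,F)\le0$ for all $\tau\in P$. A good set is a cover, and every superset of a good set is good.

**Fact.** If $b_L\le\tau\le\tau'$, then $m_L(\tau,F)\ge m_L(\tau',F)$. Indeed, the candidates of $L$ share a start, so any of them that is active at $\tau'$ is active at $\tau$.

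The algorithm begins with $F_0=\emptyset$ and residual costs $\bar K_c=K_c$. While $F_j$ is not good, it performs steps 1–3. It then performs step 4.

1. **Choose a period.** Let $\tau_j\in P$ maximize $\delta(\tau,F_j)$, and let $\rho_j>0$ be this maximum.
2. **Assign coefficients.** Call $c\in L$ *useful* if it is active at $\tau_j$ and $w_c>m_L(\tau_j,F_j)$. Set $a_j(c)=\min\{\rho_j,u_c\}$ if $c$ is useful, and $a_j(c)=0$ otherwise. No member of $F_j$ is useful.
3. **Buy a candidate.** Let $\lambda_j$ be the minimum of $\bar K_c/a_j(c)$ over useful candidates. Subtract $\lambda_ja_j(c)$ from each $\bar K_c$. Add one minimizer to $F_j$ to obtain $F_{j+1}$.
4. **Prune.** Examine the bought candidates in reverse order of purchase, deleting each one whose removal leaves a good set. Return the final set $F^*$.

The next lemma shows in particular that a useful candidate always exists.

**Lemma 10.** *In every iteration, $\sum_ca_j(c)z_c\ge(\kappa-2\beta)\rho_j$.*

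*Proof.* Write $R=R_{\tau_j}$ and $m_L=m_L(\tau_j,F_j)$. Then $\sum_Lm_L<R$ and $0<\rho_j\le R$.

An active candidate $c\in L$ that is not useful has $u_c<2w_c\le2m_L$. All such candidates together contribute at most $2\beta\sum_Lm_L\le2\beta R$ to the left side of (3). Thus

$$\sum_{c\text{ useful}}\min\{R,u_c\}z_c\ge(\kappa-2\beta)R.$$

The claim follows because $\min\{\rho_j,u_c\}\ge\frac{\rho_j}{R}\min\{R,u_c\}$. ∎

**Lemma 11.** *In every iteration, $\sum_{c\in F^*}a_j(c)\le10\rho_j$.*

*Proof.* Write $\tau=\tau_j$ and $\rho=\rho_j$. Let $A$ be the set of members of $F^*$ that are useful in iteration $j$. Let $F'=F_j\cup F^*$, which is good.

*Each member of $A$ is needed at some period.* Let $c\in A$, and let $L$ be its group. It was bought after every member of $F_j$. When step 4 examined $c$, the current set therefore contained both $F_j$ and $F^*$. Since $c$ was kept, $F'\setminus\{c\}$ is not good. Choose $\sigma(c)\in P$ with $\delta(\sigma(c),F'\setminus\{c\})>0$. Removing $c$ from $F'$ must lower $m_L$ at $\sigma(c)$, so:

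> $(*)$ The candidate $c$ is active at $\sigma(c)$, and $w_c>w_{c'}$ for every other $c'\in F'\cap L$ that is active at $\sigma(c)$.

It follows that members of $A$ in the same group have distinct rounded sizes. Indeed, if $c\ne c'$ are two such members and $e_c\le e_{c'}$, then $c'$ is active at $\sigma(c)$, so $w_c>w_{c'}$.

*Splitting into two sides.* Partition $A$ according to whether $\sigma(c)\le\tau$ or $\sigma(c)>\tau$. Let $A'$ be either part, and assume it is nonempty. It suffices to show that $\sum_{c\in A'}a_j(c)\le5\rho$. Choose $c^\circ\in A'$ with $\sigma(c^\circ)$ closest to $\tau$, and put $\sigma=\sigma(c^\circ)$.

Consider any $c\in A'$, with group $L$. It is active at both $\tau$ and $\sigma(c)$, and $\sigma$ lies between these periods. So $c$ is active at $\sigma$. We also have

$$w_c>m_L(\sigma,F_j). \tag{4}$$

To see this, let $\sigma_0=\min\{\tau,\sigma(c)\}$. Then $w_c>m_L(\sigma_0,F_j)$, by usefulness if $\sigma_0=\tau$ and by $(*)$ otherwise. Since $b_L\le\sigma_0\le\sigma$, the Fact gives (4).

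*Bounding one side.* Let $A''=A'\setminus\{c^\circ\}$. For a group $L$, write

$$m=m_L(\sigma,F_j),\qquad M=m_L(\sigma,F_j\cup A'').$$

The values $w_c$ for $c\in A''\cap L$ are distinct powers of two, larger than $m$ and at most $M$. Moreover, $m$ is zero or a power of two. Their sum is therefore at most $2(M-m)$. Summing over groups,

$$\sum_{c\in A''}w_c\ \le\ 2\big(\delta(\sigma,F_j)-\delta(\sigma,F_j\cup A'')\big).$$

The choice of $\tau$ gives $\delta(\sigma,F_j)\le\rho$. Since $F_j\cup A''\subseteq F'\setminus\{c^\circ\}$, the choice of $\sigma$ gives $\delta(\sigma,F_j\cup A'')>0$. Hence $\sum_{c\in A''}w_c<2\rho$.

Finally, $a_j(c^\circ)\le\rho$, and $a_j(c)<2w_c$ for every $c\in A''$. This yields $\sum_{c\in A'}a_j(c)\le\rho+4\rho$. ∎

*Proof of Theorem 6.* Every iteration buys a new candidate, so the number of iterations is at most the number of candidates. Each iteration multiplies the common denominator of the residual costs by at most one integer $a_j(c)$, so all numbers have polynomial length. The set $F^*$ is good, and hence a cover.

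Residual costs stay nonnegative, and they are zero for bought candidates. Thus $\sum_j\lambda_ja_j(c)\le K_c$ for all $c$, with equality for $c\in F^*$. Applying Lemma 11 and then Lemma 10,

$$
\sum_{c\in F^*}K_c
\le10\sum_j\lambda_j\rho_j
\le\frac{10}{\kappa-2\beta}\sum_j\lambda_j\sum_ca_j(c)z_c
\le\frac{10}{\kappa-2\beta}\sum_cK_cz_c.\qquad∎
$$

## 4 Algorithm for Joint Ordering Costs

**Theorem 12.** *There is a polynomial-time $22$-approximation algorithm for $\mathsf{sJRP}$.*

We fix all joint orders first, and move each fractional item order back to the preceding joint order. For periods before that joint order, the move can only increase the saving in storage. For periods from the joint order onward, the saving is lost. The first term of (2) is what limits this loss.

Let $\alpha=1/22$, $\beta=1/7$ and $\theta=\alpha+\beta$.

**(a) Joint orders.** Apply Lemma 7 to $(y_s)$, with costs $K^0_s$ and threshold $\alpha$. Call the resulting set $G$.

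**(b) Moving item orders.** For $s\ge\min G$, let $\pi(s)$ be the last element of $G$ at or before $s$. Set $z^i_{s'}=\sum_{s:\,\pi(s)=s'}y^i_s$ for $s'\in G$, and $z^i_{s'}=0$ for $s'\notin G$.

**(c) Rounding item orders.** Run the algorithm of Section 3 on $z$, with one change. When checking (2) for $\tau$, let $g$ be the first element of $G\cup\{T+1\}$ after $\tau$.

We now verify the two hypotheses of Lemma 9.

**Lemma 13.** *Every demand $d$ has $z^{i(d)}(W_d)\ge\beta$.*

*Proof.* Let $i=i(d)$. Let $I$ be the part of $W_d$ before its first element of $G$, or all of $W_d$ if it has none. Since $I$ is an interval disjoint from $G$, we have $y^i(I)\le y(I)<\alpha$. By Lemma 8, $y^i(W_d\setminus I)>\theta-\alpha=\beta$. Every $s\in W_d\setminus I$ has $\pi(s)\in W_d$, so this mass stays in the window. ∎

**Lemma 14.** *If no checked inequality is violated, then (3) holds with $\kappa=1-\alpha$.*

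*Proof.* Fix $\tau\in P$, and write $n_i=n_i(\tau)$. The interval $(\tau,g)$ is disjoint from $G$, so the first term of (2) is less than $\alpha R_\tau$. Therefore

$$\sum_i\sum_{g\le s<n_i}\min\{R_\tau,V_i[s,n_i)\}\,y^i_s\ \ge\ (1-\alpha)R_\tau.$$

Consider a nonzero term of this sum. We have $\tau<g\le\pi(s)\le s<n_i$. Hence $(i,\pi(s))$ is a candidate that is active at $\tau$, and its size is $V_i[\pi(s),n_i)\ge V_i[s,n_i)$. Step (b) moves $y^i_s$ to this candidate. So the left side of (3) is at least the displayed sum. ∎

*Proof of Theorem 12.* By Lemmas 9, 13 and 14, the solution is feasible and places orders only in $G$. Its joint cost is at most $22\,C_{\rm joint}$ by Lemma 7.

Item costs do not depend on the period, so $\sum_{i,s}K^iz^i_s\le C_{\rm item}$. The item ordering cost is therefore at most

$$\Big(7+\frac{10}{\frac{21}{22}-\frac27}\Big)C_{\rm item}=\Big(7+\frac{1540}{103}\Big)C_{\rm item}\le22\,C_{\rm item}.$$

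The holding cost is at most $C_{\rm hold}/(1-\theta)=\frac{154}{125}C_{\rm hold}$. Lemma 4 completes the proof. ∎

**Remark.** The same analysis covers $\mathsf{sLS}$ if we take $G=[T]$. This set costs nothing and gives $z^i=y^i$. The next two sections therefore treat both problems together.

## 5 Several Storage Resources

Suppose now that there are several resources, such as separate rooms or limits on both weight and space. Each has its own demand volumes and capacities. Let $\Delta\ge1$ bound the number of resources in which any one item has positive volume. The total number of resources is unrestricted.

**Theorem 15.** *With several resources, $\mathsf{sJRP}$ and $\mathsf{sLS}$ have polynomial-time $(7+15\Delta)$-approximation algorithms. Unless $P=NP$, $\mathsf{sLS}$ cannot be approximated within $\ln\Delta-O(\ln\ln\Delta)$.*

*Proof.* Impose (2) for each resource. The joint orders and base orders of Section 4 do not depend on the volumes, so we choose them once. For each resource, we check its inequalities and solve its own staircase cover instance. We then place the extra orders from all of these covers. Adding orders never increases stock, so every capacity is respected.

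An item has candidates only in the instances of resources that it uses. Since $1540/103<15$, the extra orders cost at most $15\Delta\,C_{\rm item}$. The base orders cost at most $7\,C_{\rm item}$, and the joint and holding costs are bounded as before.

For the lower bound, take a set cover instance whose sets have size at most $\Delta$, and let $T=2$. Each set becomes an item with one demand due in period $2$, no holding cost, $K^i_1=0$ and $K^i_2=1$. Each element becomes a resource, in which the items whose sets contain it have volume $1$ and all others have volume $0$. Its capacity is one less than the number of such items.

A solution that serves all demands is feasible exactly when the items ordered in period $2$ form a set cover, and its cost is the size of that cover. Trevisan [20] proved that set cover with sets of size at most $\Delta$ is NP-hard to approximate within $\ln\Delta-O(\ln\ln\Delta)$. ∎

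We leave open the gap between the linear upper bound and the logarithmic lower bound.

## 6 Lost Sales

We return to a single warehouse, and allow each demand $d$ to be rejected in full at a penalty $p_d$. A rejected demand needs no order and no storage.

**Theorem 16.** *With lost sales, $\mathsf{sJRP}$ and $\mathsf{sLS}$ have polynomial-time $35$-approximation algorithms.*

*Proof.* Add a variable $r_d$ of cost $p_d$, and replace the service constraint by $r_d+\sum_sx^d_s=1$. For any $D'\subseteq D$, compute $V_i$ and $R$ using only the demands in $D'$, and add the term

$$\sum_{d\in D':\ \tau<t(d)<n_{i(d)}}\min\{R,v_d\}\,r_d \tag{5}$$

to the left side of (2). The proof of Lemma 3 shows that the new inequality is valid, because each demand counted in $V_i(\tau,n_i)$ is in stock, is due at or after $f_i$, or is rejected. Lemma 4 applies to this family as well.

Given an LP point, let $D'=\{d:r_d<1/35\}$ and reject all other demands. This costs at most $35\sum_{d\notin D'}p_dr_d$. Choose joint orders and base orders for $D'$ as in Section 4, with $\alpha=1/35$, $\beta=1/10$ and $\theta=\alpha+\beta$. Lemma 13 still holds. In the proof of Lemma 8, the service mass at or before $s_\theta(d)$ now exceeds $1-\frac1{35}-\theta=\frac{59}{70}$. So the holding cost is at most $\frac{70}{59}C_{\rm hold}$.

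For each $\tau\in P$, check the new inequality for $D'$, with $g$ and $n_i$ as in Section 4, and return it if it is violated. If none is violated, let $P_1$ contain the periods of $P$ where (5) is at least $\frac{12}{35}R_\tau$. Let $P_2=P\setminus P_1$.

*Periods in $P_1$.* We cover these by further rejections. Make each $d\in D'$ of positive volume the only candidate of its own group. Its start is the base order serving $d$, its end is $t(d)$, its size is $v_d$, its cost is $p_d$, and its $z$-value is $r_d$. It is active at $\tau$ exactly when it appears in (5), that is, when it is in stock at $\tau$ under the base orders. Theorem 6, with $\kappa=12/35$ and group bound $1/35$, gives rejections of cost at most $35\sum_{d\in D'}p_dr_d$. They remove the overflow throughout $P_1$.

*Periods in $P_2$.* We cover these by extra orders. The proof of Lemma 14 gives (3) on $P_2$ with $\kappa=1-\frac1{35}-\frac{12}{35}=\frac{22}{35}$. As in Lemma 9, the extra orders remove the overflow throughout $P_2$. The total item ordering cost is at most $\big(10+\frac{70}{3}\big)C_{\rm item}$.

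Neither rejections nor extra orders increase the stock in any period, so applying both gives a feasible solution. Its joint cost is at most $35\,C_{\rm joint}$, and its penalty is at most $35\sum_dp_dr_d$. Every part of the cost is thus within a factor of $35$ of its LP counterpart. ∎
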